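\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Definitions and Notation}

\numberwithin{equation}{section}

\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\lc}[2]{\mathrm{H}_{\mathfrak{m}}^{#1}(#2)}
\newcommand{\ind}[2]{\mathrm{N}(#1;#2)}
\newcommand{\sd}[1]{\mathfrak{S}(#1)}
\newcommand{\sse}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Irreducible parameter ideals]
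{Irreducible parameter ideals in rings\\ that are not Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cohen-Macaulay local ring with an irreducible parameter ideal is
Gorenstein. We ask whether the Cohen-Macaulay hypothesis can be
dropped for domains, or at least for normal domains. The answer is
\emph{no}: there is a four-dimensional normal isolated singularity
over $\CC$ that has depth 2 and an irreducible parameter ideal.
Moreover, every Noetherian local domain of dimension at least 2 has a
subring of finite colength with an irreducible parameter ideal. We
also prove a converse to the theorem of Rogers and Cuong-Truong: a
module has finite local cohomologies if and only if, after base change
to the dual numbers, its parameter ideals have eventually constant
index of reducibility.
\end{abstract}
\maketitle

\section{Introduction}

Let $(A,\f{m})$ be a Noetherian local ring with residue field $k$, and
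let $M$ be a finitely generated $A$-module of dimension $d$. A
\emph{parameter ideal} for $M$ is a proper ideal $\f{q}$ with $d$
generators such that $M/\f{q}M$ has finite length. Its \emph{index of
reducibility} $\ind{\f{q}}{M}$ counts the terms in an irredundant
decomposition of $\f{q}M$ into irreducible submodules. If $\sd{-}$
denotes the dimension of the socle, then
$\ind{\f{q}}{M}=\sd{M/\f{q}M}$. In particular, a parameter ideal of
$A$ is irreducible exactly when $A/\f{q}$ is Gorenstein.

The subject goes back to two papers of 1957. Northcott \cite{N} showed
that the index of reducibility does not depend on $\f{q}$ when $A$ is
Cohen-Macaulay. Northcott and Rees \cite{NR} showed that $A$ is
Gorenstein when all of its parameter ideals are irreducible. In 1964,
Endo and Narita \cite{EN} found that the converse of Northcott's
theorem is false.

Later work concerns parameter ideals in high powers of $\f{m}$. We say
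that the index of reducibility of $M$ is \emph{eventually constant} if
it takes a single value on the parameter ideals in some
$\f{m}^{\ell}$. Following Goto-Suzuki \cite{GSu} and Goto-Sakurai
\cite{GSa}, Rogers \cite{R} asked in 2004 whether this happens
whenever $M$ has \emph{finite local cohomologies}, meaning that
$\lc{i}{M}$ has finite length for $i<d$. He proved it in dimension 1,
and in dimension 2 when the depth is positive, and he deduced a
criterion for the Gorenstein property. Both results were extended to
all dimensions in 2008.

\begin{theorem}[Cuong-Truong; Marley-Rogers-Sakurai]\label{known}
\
\begin{enumerate}
\item If $M$ has finite local cohomologies, then its index of
reducibility is eventually constant, with value
$\sum_{i=0}^{d}\binom{d}{i}\sd{\lc{i}{M}}$.
\item There is an integer $\ell$, depending on $A$, such that $A$ is
Gorenstein if $\f{m}^{\ell}$ contains an irreducible parameter ideal.
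\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1]{CT} and \cite[Theorem 2.7]{MRS}.
\end{proof}

Shultis and Thompson \cite{ST} have given bounds for $\ell$. To show
that some restriction is needed, both \cite{MRS} and \cite{ST} point to
the ring defined by $(x^2,xy)$, where $(y)$ is irreducible. This ring
has an embedded prime, and we know of no example in the literature that
is a domain. There are also reasons to expect that none exists. Roberts
\cite{Rb} proved that a $d$-dimensional local ring whose $d$th Bass
number is 1 is Gorenstein, with no Cohen-Macaulay hypothesis.
Furthermore, a complete local domain is a complete intersection as soon
as its quotient by one parameter ideal is; this is a form of the
monomial theorem (Proposition \ref{ci}). We are led to the following
question.

\begin{question}
Suppose a complete local domain has one irreducible parameter ideal.
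Must it be Gorenstein? What if it is normal, or has an isolated
singularity?
\end{question}

Our main result is that the answer is \emph{no} in every case.

\begin{theorem}\label{main}
\
\begin{enumerate}
\item There is a complete normal local domain over $\CC$, of dimension
4 and depth 2, that has an isolated singularity and an irreducible
parameter ideal.
\item Let $B$ be a Noetherian local ring of dimension at least 2 that
is a domain or contains a field. Then $B$ has a Noetherian local
subring $R$, with $B/R$ of finite length, such that $R$ has an
irreducible parameter ideal and is not Cohen-Macaulay.
\end{enumerate}
\end{theorem}

\begin{proof}
See Theorems \ref{normal} and \ref{subring}.
\end{proof}

By Part 1, a finite surjective map from a normal local scheme to a
regular one can have only Gorenstein fibers and still fail to be flat.
By Part 2, for domains and for rings containing a field, an irreducible
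parameter ideal places no condition on the punctured spectrum or on the
local cohomology in degrees 2 and higher.

We also consider the converse of Theorem \ref{known}(1). Cuong, Quy and
Truong \cite[Questions 5.5]{CQT} asked for a converse in which the
value of the index is prescribed. Constancy alone is not enough, as
$k[[x,y,z]]/(xy,xz)$ shows \cite[Section 4]{CQ}. We show that it is
enough if it survives an infinitesimal base change, and that the same
device repairs the converse of Northcott's theorem. (For other recent
work on parameter ideals under flat extensions, see \cite{LNQ}.) Write
$M[\eps]=M\otimes_A A[\eps]/(\eps^2)$, regarded as a module over
$A[\eps]/(\eps^2)$.

\begin{theorem}
\
\begin{enumerate}
\item $M$ has finite local cohomologies if and only if the index of
reducibility of $M[\eps]$ is eventually constant.
\item $M$ is Cohen-Macaulay if and only if all parameter ideals for
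$M[\eps_1][\eps_2]$ have the same index of reducibility.
\end{enumerate}
\end{theorem}

\begin{proof}
See Theorems \ref{flc} and \ref{cm}.
\end{proof}

We close with two examples. The first is a factorial local domain of
any dimension $d\geq 3$ and depth $d-1$ with an irreducible parameter
ideal. The second answers in the negative the two questions of Cuong
and Quy \cite{CQ} on the smallest index of reducibility that occurs in
every power of $\f{m}$.

\section{Background and Depth One}

We first fix some conventions. Our general reference is \cite{BH}.

\begin{notation}
\
\begin{enumerate}
\item The minimal number of generators of $M$ is $\mu(M)$.
\item A complete local ring is \emph{unmixed} if all of its associated
primes have the same dimension.
\item A finite-dimensional local $k$-algebra $G$ is Gorenstein if and
only if there is a functional $\Lambda$ on $G$ for which the form
$\Lambda(gg')$ is nondegenerate. In particular, the idealization
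$G\ltimes\mathrm{Hom}_k(G,k)$ is always Gorenstein.
\item The modules $M/\f{q}M$, for parameter ideals
$\f{q}\sse\f{m}^{\ell}$, are the same for $M$ as for its completion.
Thus we may complete whenever it is convenient.
\end{enumerate}
\end{notation}

We use the direct summand theorem of Hochster \cite{Ho} and Andr\'e
\cite{An}: a regular ring is a direct summand of each module-finite
extension. An equivalent statement is the monomial theorem: the
canonical map $A/\f{q}\to\lc{\dim A}{A}$ is nonzero for every parameter
ideal $\f{q}$. The next result is in essence the reformulation of this
theorem by Strooker and St\"uckrad \cite{SS}. It shows that the
Gorenstein rings $R/\f{q}$ we construct can never be complete
intersections when $R$ is unmixed.

\begin{proposition}\label{ci}
Let $R$ be an unmixed complete local ring. If $R/\f{q}$ is a complete
intersection for some parameter ideal $\f{q}$, then so is $R$.
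\end{proposition}

\begin{proof}
Write $R=Q/I$, where $Q$ is complete regular and a part
$X=X_1,\dots,X_d$ of a regular system of parameters maps to generators
of $\f{q}$. By hypothesis, $I$ is generated modulo $X$ by $\dim Q-d$ of
its elements. These define a complete intersection $B$ of dimension $d$
with $J:=IB\sse XB$. Since $R$ is unmixed, $J=(0:J')$ where
$J'=(0:J)$. If $J\neq0$, then $\dim B/J'=d$. The Matlis dual of
$B/(J',X)\to\lc{d}{B/J'}$ is induced by $J\to B/XB$, which is zero.
This contradicts the monomial theorem, so $R=B$.
\end{proof}

\begin{lemma}\label{hankel}
Let $P=k[X_1,\dots,X_d]$ and $a\geq1$. There is a functional $\nu$ on
$P_{2a}$ for which the form $\nu(fg)$ is nondegenerate on $P_a$.
\end{lemma}

\begin{proof}
Choose a functional $\nu_0$ on $k[t]$ such that every determinant
$\det(\nu_0(t^{i+j}))_{0\leq i,j\leq n}$ is nonzero. This can be done
inductively by adjusting $\nu_0(t^{2n})$. There are then pairwise
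orthogonal monic polynomials $p_n$ of degree $n$ with
$\nu_0(p_n^2)\neq0$. Set $X_d=1$ and use the tensor product of $d-1$
copies of $\nu_0$. The products $\prod p_{n_i}(X_i)$ with
$\sum n_i\leq a$ form an orthogonal basis with nonzero norms.
\end{proof}

We can now prove the second part of Theorem \ref{main}. The Gorenstein
ring is obtained, in the manner of Macaulay, from a functional chosen
in advance.

\begin{theorem}\label{subring}
Let $B$ be a Noetherian local ring of dimension $d\geq2$. Suppose that
$B$ contains a field, or that its residue characteristic is part of a
system of parameters. Then $B$ has a Noetherian local subring $R$, with
$B/R$ of finite length, such that $R$ has an irreducible parameter
ideal and is not Cohen-Macaulay.
\end{theorem}

\begin{proof}
We may assume $B$ is complete. Indeed, a subring $R'$ of finite
colength in $\hat{B}$ contains a power of the maximal ideal, so
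$R'\cap B$ has finite colength in $B$. It is Noetherian by the
Eakin-Nagata theorem, and its completion is $R'$.

By Cohen's theorem, $B$ is finite over a regular subring $C=D[[z]]$
with the same residue field $k$. Let $x_1,\dots,x_{d-1}$ be a regular
system of parameters of $D$. Write $B=C\oplus B_1$, where the
$C$-module $B_1$ has $g$ generators. With $P$ as in Lemma \ref{hankel},
put $\sigma=\dim P_d$ and choose positive integers $a=dh$ and $e$ with
\[
\dim P_a\geq\sigma+2d\sigma g,\qquad e\geq2\dim P_{2a}+2.
\]
Set $x_d=z^e$ and $A=D[[x_d]]$. Let $\f{n}$ be the maximal ideal of
$A$, and identify $\gr A$ with $P$. Let $E$ be the injective hull of
$k$ over $A$, and identify its socle with $k$.

An element $\nu\in(0:_E\f{n}^{2a+1})$ induces a functional $\bar\nu$ on
$P_{2a}$, and every functional arises in this way. Choose such elements
$\nu_1,\dots,\nu_{e-1}$ so that $\bar\nu_{e-1}$ is as in Lemma
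\ref{hankel}, the $\bar\nu_i$ span the dual of $P_{2a}$, and the set
$I=\{i:\nu_i=0\}$ has at least $e/2$ elements. Define an $A$-linear map
$\Lambda:B\to E$ by
\[
\Lambda(1)=0,\qquad\Lambda(z^i)=\nu_i\quad(0<i<e),\qquad\Lambda(B_1)=0.
\]
By nondegeneracy, the annihilator of $\f{n}^a\nu_{e-1}$ is
$\f{n}^{a+1}$, so $\f{n}^a\nu_{e-1}=(0:_E\f{n}^{a+1})$. Hence for each
monomial $x^\alpha$ of degree $a$ and each $1\leq i\leq e-2$ there is
$f_{\alpha i}\in\f{n}^a$ with $f_{\alpha i}\nu_{e-1}=x^\alpha\nu_i$. We
take $f_{\alpha i}=0$ when $i\in I$.

Let $\Sigma$ consist of the $\sigma$ exponents of degree $a$ whose
entries are all divisible by $h$. Every monomial of degree at least
$2a-1$ is divisible by some $x^\gamma$ with $\gamma\in\Sigma$. Consider
the $d\sigma eg$ products $x_jx^\gamma b$, where $\gamma\in\Sigma$ and
$b$ runs through $eg$ generators of $B_1$ over $A$. There are at least
that many pairs $(\alpha,i)$ with $\alpha\notin\Sigma$ and $i\in I$. We
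may therefore choose elements $b_{\alpha i}\in\f{n}^{a+1}B_1$ that
include all of these products and are zero for all other pairs. Put
\[
v_{\alpha i}=x^\alpha z^i-f_{\alpha i}z^{e-1}+b_{\alpha i},\qquad
R=A+\sum_{\alpha,i}Av_{\alpha i}+\f{n}^{2a}B.
\]
Since $v_{\alpha i}\in\f{n}^aB$, this is a subring of finite colength.
Also $\Lambda(v_{\alpha i})=0$, so $\Lambda$ induces a functional
$R/\f{n}R\to k$. We claim that
\begin{equation}\label{claim}
\f{n}^{2a}B\cap\ker\Lambda\sse\f{n}R.
\end{equation}

For $i\in I$ we have
$\f{n}^{2a-1}z^i\sse\sum_{\gamma\in\Sigma}\f{n}^{a-1}v_{\gamma i}
\sse\f{n}R$. It follows that $\f{n}^{a-1}b_{\alpha i}\sse\f{n}R$, and
hence that $\f{n}^{2a}B_1\sse\f{n}R$. The ideal $\f{n}R$ also contains
$\f{n}^{2a}$ and $\f{n}^{2a+1}B$. So it remains to consider a
functional $(\nu_i')$ on $\bigoplus_{i=1}^{e-1}P_{2a}z^i$ that kills
every subspace $P_a\cdot(X^\alpha z^i-\bar f_{\alpha i}z^{e-1})$, and
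to show that it is a multiple of $(\bar\nu_i)$.

Define an endomorphism $\phi$ of $P_a$ by
$\nu_{e-1}'(ff')=\bar\nu_{e-1}(f\phi(f'))$. Then for $i\leq e-2$,
\[
\nu_i'(X^\alpha f')=\nu_{e-1}'(\bar f_{\alpha i}f')
=\bar\nu_{e-1}(\bar f_{\alpha i}\phi(f'))=\bar\nu_i(X^\alpha\phi(f')).
\]
Thus $\nu_i'(ff')=\bar\nu_i(f\phi(f'))$ for all $i$ and all
$f,f'\in P_a$. The left side is symmetric in $f$ and $f'$, and the
$\bar\nu_i$ span, so $f\phi(f')=f'\phi(f)$. Taking $f=X_1^a$ and
$f'=X_2^a$ shows that $X_1^a$ is an eigenvector of $\phi$, and then
that $\phi$ is a scalar. This proves \eqref{claim}.

Choose $s\in\f{n}^{2a}B$ with $\Lambda(s)=1$. By \eqref{claim}, the
$k$-algebra $R/\f{n}R$ is spanned by $1$, the $v_{\alpha i}$, and $s$.
Modulo $\f{n}^{2a+1}B$ we have
$v_{\alpha i}v_{\beta j}\equiv x^{\alpha+\beta}z^{i+j}$. Hence
$\Lambda(v_{\alpha i}v_{\beta j})$ is $0$ if $i+j\geq e$, and is
$\bar\nu_{e-1}(X^{\alpha+\beta})$ if $i+j=e-1$. The matrix of these
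values is therefore nonsingular. The elements $1$ and $s$ are
orthogonal to the $v_{\alpha i}$ and span a hyperbolic plane. So the
form defined by $\Lambda$ is nondegenerate, and the parameter ideal
$\f{n}R$ is irreducible.

Finally, if $\depth R\geq2$, then $R\to B$ splits and
$B=R+\HH^0_{\f{n}}(B)\sse R+B_1$. This is false, since $z\notin R+B_1$.
\end{proof}

\begin{remark}
The conditions on $a$ and $I$ serve only to absorb $B_1$. For
$B=k[[x,z]]$ we may take $a=1$ and $e=4$, with
$\bar\nu_1,\bar\nu_2,\bar\nu_3$ dual to $X_1^2,X_2^2,X_1X_2$. This
gives the domain
\[
R=k[[x,\ z^4,\ z^5,\ xz^2,\ xz-z^7,\ xz^3-z^6]].
\]
The parameter ideal $(x,z^4)$ is irreducible. It has colength 6 and
multiplicity 4.
\end{remark}

\section{Depth 2}

A proper subring of finite colength is never normal in dimension at
least 2, so a different construction is needed for Theorem
\ref{main}(1). We look for a normal domain $T$, a system of parameters
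$x$, and a $T$-module $M$ of rank one such that $M/xM$ is the dual of
$T/xT$. A suitable double cover $T\oplus M$ then has the property we
want. The ring $T$ will be a cone. We begin with a graded module whose
quotient by $x$ is of the right size except in its top degree, where it
is too large. We then twist it by the exponential of a cohomology
class. The twist leaves the associated graded module unchanged, but it
cuts the top piece of the quotient down to dimension one.

We work over $\CC$ on $X=\PP^1\times\PP^2$. Let $B_i$ and $C_j$ denote
the spaces of binary forms of degree $i$ and of ternary forms of degree
$j$. A section $v$ of $\sh{O}(i,j)$ has a value $v(t)\in B_i$ at each
nonzero $t\in\CC^3$. Our first lemma is a familiar dimension count;
compare Eisenbud's theory of 1-generic matrices \cite{E}.

\begin{lemma}\label{count}
Let $U\times U'\to\Pi$ be a bilinear map of finite-dimensional vector
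spaces. Suppose that the projective space of lines in $U$ is a finite
union of sets $\Sigma$ such that $\dim(yU')>\dim\overline{\Sigma}$ for
all $[y]\in\Sigma$. Then for a general functional $\lambda$ on $\Pi$,
no nonzero $y\in U$ satisfies $\lambda(yU')=0$.
\end{lemma}

\begin{proof}
The variety of pairs $([y],\lambda)$ with $\lambda(yU')=0$ has
dimension less than $\dim\Pi$.
\end{proof}

\begin{lemma}\label{forms}
There is an integer $j_0\geq0$ with the following property. For each
$a=100n$, $n\geq1$, there are sections $x_1,\dots,x_4$ of
$\sh{O}(a,1)$ with no common zero, such that the kernel $\sh{G}$ of
$\sh{O}^4\to\sh{O}(a,1)$ satisfies:
\begin{enumerate}
\item on every line $\PP^1\times\{t\}$, it is a sum of bundles
$\sh{O}(-e)$ with $e\geq32n$;
\item $\HH^1(\sh{G}\otimes\sh{O}(i,j))=0$ for $i\geq34n$ and
$j\geq j_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a quadruple in $B_{100}^4$ bad if the induced map
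$B_{33}^4\to B_{133}$ is not surjective. Consider a nonzero functional
on $B_{133}$ whose pairing on $B_{33}\times B_{100}$ has rank $\rho$.
It kills the image for a space of quadruples of codimension $4\rho$. If
$\rho\leq33$, then by Sylvester's theorem the functional is apolar to a
form of degree $\rho$, so up to scalars it lies in a family of
dimension at most $2\rho-1$. If $\rho=34$, it lies in a family of
dimension $133$. In both cases the difference is at least 3, so the bad
quadruples form a cone of codimension at least 3. Hence for four
general sections $x^0$ of $\sh{O}(100,1)$, no value $x^0(t)$ is bad.

These sections have no common zero. On each line $\PP^1\times\{t\}$
their syzygy bundle is a sum of three bundles $\sh{O}(-e_i)$ with
$\sum e_i=100$ and $e_i\leq34$, so $e_i\geq32$. By Serre vanishing on
$\PP^2$, the ideal $(x^0)$ contains all forms of bidegree
$(133,j_0+1)$ for some $j_0$.

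Let $x$ be obtained from $x^0$ by replacing the coordinates $s_0,s_1$
of $\PP^1$ with their $n$th powers. Part 1 is clear. A monomial of
degree at least $134n$ in $s_0,s_1$ is divisible by a monomial of
degree $133$ in $s_0^n,s_1^n$. So $(x)$ contains all forms of bidegree
$(i+a,j+1)$ for $i\geq34n$ and $j\geq j_0$, which is Part 2.
\end{proof}

Next we arrange for two pairs of dimensions to agree. For $h\geq1$ set
\[
b=3h,\quad b'=4h-2,\quad\beta=\dim C_b,\quad\beta'=\dim C_{b'},\quad
\gamma=\dim C_{b+b'-1}.
\]

\begin{lemma}\label{numbers}
For infinitely many $h$ there are positive integers $a=100n$, $w$, $u$,
$u'$ with
\[
w\gamma=3a-1,\qquad u+u'=a+w+1,\qquad u\beta=u'\beta'.
\]
As $h\to\infty$ we have $a\to\infty$, $w/a\to0$, $u/a\to0.64$,
$u'/a\to0.36$, and $\beta/\beta'\to9/16$.
\end{lemma}

\begin{proof}
We have $\beta+\beta'=1+h(25h+5)/2$ and $\gamma=1+h(49h-21)/2$. The
polynomials $\beta+\beta'$ and $\gamma+3$ are coprime in
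$\mathbb{Q}[h]$, so the greatest common divisor of their values divides
a fixed integer $\Delta>0$. Let $h$ be a multiple of $600\Delta$. Then
$\gamma$ is prime to $300$, and $\beta+\beta'$ is prime to
$300(\gamma+3)$. Choose $w>0$ with
\[
w\gamma\equiv-1\pmod{300},\qquad
w(\gamma+3)\equiv-4\pmod{\beta+\beta'},
\]
and put $a=(w\gamma+1)/3$. Since $3(a+w+1)=w(\gamma+3)+4$, we have
$a+w+1=j(\beta+\beta')$ for an integer $j$. Put $u=j\beta'$ and
$u'=j\beta$. The limits are immediate.
\end{proof}

Fix such integers with $h$ large, and let $x$ and $\sh{G}$ be as in
Lemma \ref{forms}. From now on $\sh{F}(j)$ means
$\sh{F}\otimes\sh{O}(aj,j)$. Put
\[
\sh{L}=\sh{O}(u-1,b),\qquad\sh{L}'=\sh{O}(u'-1,b'),\qquad
\sh{P}=\sh{L}\otimes\sh{L}',
\]
so that $\sh{P}(-1)=\sh{O}(w-1,b+b'-1)$. Let $S_j$, $L_j$, $L'_j$,
$P_j$ be the spaces of global sections of $\sh{O}_X(j)$, $\sh{L}(j)$,
$\sh{L}'(j)$, $\sh{P}(j)$. The ring $S=\bigoplus S_j$ is Cohen-Macaulay
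of dimension 4 and multiplicity $3a$, and $\dim S_1=3a+3$. Thus
$S/xS=\CC\oplus V$, where $V=S_1/xS_0$ has dimension $c:=3a-1$. The
K\"unneth formula and the last two lemmas give the following facts, in
which $j\geq0$ is arbitrary:
\begin{gather}
L_{-1-j}=L'_{-1-j}=P_{-2-j}=0,\qquad
\HH^1(\sh{L}'(j))=\HH^1(\sh{P}(j-1))=0,\label{vanish}\\
xL_j=L_{j+1},\qquad xL'_j=L'_{j+1},\qquad xP_j=P_{j+1},\label{gen}\\
\dim L_0=\dim L'_0=:\delta,\qquad\dim P_{-1}=\dim V=c.\label{dims}
\end{gather}
Finally, set
\[
\Pi=P_0/xP_{-1}=\HH^1(\sh{G}\otimes\sh{P}(-1)),\qquad
Z=\HH^0(\sh{G}\otimes\sh{L}'),\qquad\Xi=\HH^1(\sh{L}(-1)).
\]
The cup product maps $\Xi\times Z$ to $\Pi$.

\begin{proposition}\label{lambda}
Let $\lambda$ be a general functional on $\Pi$.
\begin{enumerate}
\item The pairings $L_0\times L'_0\to\CC$ and $V\times P_{-1}\to\CC$
induced by $\lambda$ are perfect.
\item There are $\xi_1,\dots,\xi_r\in\Xi$ with
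$\xi_1Z+\dots+\xi_rZ=\ker\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{count} to three bilinear maps.

First consider $L_0\times L'_0\to\Pi$. If $y\neq0$ divides no nonzero
element of $xP_{-1}$, then $yL'_0$ has dimension $\delta$ in $\Pi$. The
remaining $[y]$ lie in a set of dimension less than $4c$, because a
form has only finitely many factors up to scalars. For them $yL'_0$ has
dimension at least $\delta-4c$ in $\Pi$. Since $\delta=u\beta\geq8c$,
the first pairing is perfect.

Next consider $V\times P_{-1}\to\Pi$, and let
$v\in S_1\setminus xS_0$. A \emph{relation} at $t$ is a nonzero tuple
of binary forms of one degree with $pv(t)=\sum p_ix_i(t)$. By Lemma
\ref{forms}(1), the $x_i(t)$ have no syzygy of degree at most $2w$. So
every relation of degree less than $w$ has $p\neq0$, and all such
relations are multiples of one of least degree. Let $\rho$ be the
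smaller of $w$ and the least degree of a relation at a general $t$. For
general $t$, the map
\[
v(t):B_{w-1}\to B_{a+w-1}/x(t)B_{w-1}
\]
then has rank $\rho$, and so is injective on a fixed subspace $B'$ of
dimension $\rho$. Therefore $v$ maps $B'\otimes C_{b+b'-1}$ injectively
to $\Pi$, and $vP_{-1}$ has dimension at least $\rho\gamma$ there.

We have $\rho>0$. Indeed, the $x_i(t)$ are linearly independent for
every $t$, so they span a trivial subbundle of
$B_a\otimes\sh{O}_{\PP^2}(1)$, and $v$ is not one of its sections. If
$\rho=w$, then $\rho\gamma=\dim V$. If $0<\rho<w$, then by
semicontinuity there is a relation of degree $\rho$ at every $t$. This
confines each value $v(t)$ to a set of dimension at most $5(\rho+1)$.
Three values determine $v$, so these $v$ lie in a set of dimension at
most $15(\rho+1)<\rho\gamma$. Thus the second pairing is perfect.

For the third map, put $\sh{D}=\sh{O}(1,1)$ and
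$\sh{F}=\sh{G}\otimes\sh{L}'$, and consider
\begin{equation}\label{third}
\HH^0(\sh{F}\otimes\sh{D})\times\HH^1(\sh{L}(-1)\otimes\sh{D}^{-1})
\to\Pi.
\end{equation}
By Lemma \ref{forms}(2), the first space has dimension at most
$(3u'+3-a)\dim C_{b'+1}$, which is asymptotic to $0.08\,a\beta'$. The
second space is $\HH^1(\PP^1,\sh{O}(u-a-2))\otimes C_{b-2}$. On a
general line $\PP^1\times\{t\}$, a nonzero element $z$ of the first
space has a nonzero component $\sh{O}(u-a-2)\to\sh{O}(w-1-e)$ with
$e\geq32n$. This component is surjective on $\HH^1$, so it has rank at
least $32n-w$ there. As in the previous argument, multiplication by $z$
in \eqref{third} has rank at least $(32n-w)\dim C_{b-2}$. This is
asymptotic to $0.32\,a\beta$, hence to $0.18\,a\beta'$. Therefore the
composite of \eqref{third} with $\lambda$ has zero kernel on the left.

We need two properties of $\sh{F}$. With respect to $\sh{D}$, the sheaf
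$\sh{O}_X$ is 1-regular in the sense of Castelnuovo and Mumford, and
$\sh{F}$ is 0-regular by Lemma \ref{forms}(2) and the definition of
$\sh{G}$. So $Z\otimes\sh{O}_X\to\sh{F}$ is surjective with 1-regular
kernel. Repeating this step gives an exact sequence
\begin{equation}\label{linear}
\cdots\to Z_2\otimes\sh{D}^{-2}\to Z_1\otimes\sh{D}^{-1}\to
Z\otimes\sh{O}_X\to\sh{F}\to0.
\end{equation}
Since $\HH^{i+1}(\sh{L}(-1)\otimes\sh{D}^{-i})=0$ for all $i\geq1$, it
follows that $\Xi Z$ spans $\Pi$. Secondly, every endomorphism of
$\sh{G}$, and hence of $\sh{F}$, is a scalar. Indeed, it extends to
$\sh{O}_X^4$ because $\HH^1(\sh{O}_X(-1))=0$, and the extension induces
a scalar on $\sh{O}_X(1)$. After subtracting this scalar we have a map
$\sh{O}_X^4\to\sh{G}$, which is zero because $\HH^0(\sh{G})=0$.

Now let $\xi_1,\dots,\xi_r$ span $\{\xi\in\Xi:\lambda(\xi Z)=0\}$, and
let $\lambda'$ be a functional on $\Pi$ that kills every $\xi_iZ$. By
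linear algebra there is an endomorphism $\phi$ of $Z$ with
$\lambda'(\xi z)=\lambda(\xi\phi(z))$ for all $\xi\in\Xi$ and $z\in Z$.
Suppose $\sum l_iz_i=0$ with $l_i\in\HH^0(\sh{D})$ and $z_i\in Z$. For
every $\eta\in\HH^1(\sh{L}(-1)\otimes\sh{D}^{-1})$,
\[
\lambda\Bigl(\eta\sum l_i\phi(z_i)\Bigr)
=\lambda'\Bigl(\eta\sum l_iz_i\Bigr)=0,
\]
so $\sum l_i\phi(z_i)=0$. By \eqref{linear}, $\phi$ comes from an
endomorphism of $\sh{F}$, so it is a scalar. As $\Xi Z$ spans $\Pi$,
the functional $\lambda'$ is a multiple of $\lambda$. This proves
Part 2.
\end{proof}

The cover in the next proof is the classical one attached to a binary
form; see \cite{W}. The twist is the usual exponential map into a local
Picard group.

\begin{theorem}\label{normal}
There is a complete normal local domain $R$ over $\CC$, of dimension 4
and depth 2, that has an isolated singularity and an irreducible
parameter ideal.
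\end{theorem}

\begin{proof}
Take $\lambda$ and $\xi_1,\dots,\xi_r$ as in Proposition \ref{lambda},
with $r\geq2$. Choose $N\geq4$ so that $\sh{L}^{-1}(N)$ is very ample.
Let $Y\sse X\times\PP^1$ be the zero scheme of a general section of
$\sh{L}^{-1}(N)\boxtimes\sh{O}(r+1)$. It is a smooth connected
threefold. The $r+2$ coefficients of the section have no common zero on
$X$, so the projection $\pi:Y\to X$ is finite. Pushing forward the
sequence that defines $\sh{O}_Y$, and splitting by the trace, we obtain
\[
\pi_*\sh{O}_Y=\sh{O}_X\oplus\sh{L}(-N)^{\oplus r}.
\]
Let $T=\prod_{j\geq0}T_j$, where
$T_j=\HH^0(\sh{O}_Y(j))=S_j\oplus L_{j-N}^r$. By \eqref{gen},
\begin{equation}\label{Tbar}
T/xT=\CC\oplus V\oplus L_0^r,
\end{equation}
with the three summands in degrees $0$, $1$ and $N$.

Let $\sh{M}$ be the line bundle $\omega_{Y/X}\otimes\pi^*\sh{P}$. Then
\[
\pi_*\sh{M}=\mathcal{H}om(\pi_*\sh{O}_Y,\sh{P})
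=\sh{P}\oplus\sh{L}'(N)^{\oplus r}.
\]
Let $\tau$ be the projection to $\sh{P}$, which is evaluation at $1$.
For local sections $l=(l_i)$ of $\sh{L}(-N)^{\oplus r}$ and $y=(y_i)$
of $\sh{L}'(N)^{\oplus r}$, we have $\tau(ly)=\sum l_iy_i$. Put
\[
G_j=\HH^0(\sh{M}(j))=P_j\oplus(L'_{j+N})^r.
\]

\emph{The module $M$.}
Regard $\xi=(\xi_1,\dots,\xi_r)$ as a class in $\HH^1(\sh{O}_Y(N-1))$.
Represent it by a \v{C}ech cocycle $\xi_{\alpha\alpha'}$ with values in
$\sh{L}(-1)^{\oplus r}$, on a finite affine cover $\{U_\alpha\}$ of
$X$. Let $M$ be the $T$-module of families of formal series
\[
m_\alpha=\sum_{j\geq-N}m_{\alpha,j},\qquad
m_{\alpha,j}\in\HH^0(\pi^{-1}U_\alpha,\sh{M}(j)),
\]
that satisfy $m_\alpha=\exp(\xi_{\alpha\alpha'})\,m_{\alpha'}$ on
overlaps. Let $F_j$ consist of the families with no terms of degree
less than $j$. Taking initial forms embeds $F_j/F_{j+1}$ in $G_j$. The
obstructions to lifting an element of $G_j$, term by term, lie in the
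groups $\HH^1(\sh{M}(i))$ with $i\geq j+N-1\geq-1$. These vanish by
\eqref{vanish}, so $F_j/F_{j+1}=G_j$.

By \eqref{vanish} and \eqref{gen}, the space $G_j/xG_{j-1}$ is
$(L'_0)^r$ for $j=-N$, is $P_{-1}$ for $j=-1$, is $\Pi$ for $j=0$, and
is zero otherwise. Since the filtration is complete, $M$ is finitely
generated and
\begin{equation}\label{bound}
F_1\sse xM,\qquad\dim M/(xM+F_0)\leq r\delta+c.
\end{equation}

\emph{A functional on $M/xM$.}
Let $0\to\sh{P}(-1)\to\sh{W}\to\sh{L}'^{\,\oplus r}\to0$ be the
extension on $X$ defined by the same cocycle. A section of $\sh{W}$ is
a section $y$ of $\sh{L}'^{\,\oplus r}$ together with local sections
$p_\alpha$ of $\sh{P}(-1)$ such that
$p_\alpha-p_{\alpha'}=\tau(\xi_{\alpha\alpha'}y)$. Put
$W_j=\HH^0(\sh{W}(j))$. Since $\HH^1(\sh{W})=0$, we have
$W_1/xW_0=\HH^1(\sh{G}\otimes\sh{W})$, and there is an exact sequence
\[
Z^r\xrightarrow{\ \xi\ }\Pi\to W_1/xW_0\to
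\HH^1(\sh{G}\otimes\sh{L}')^r=0.
\]
By Proposition \ref{lambda}(2), we may identify $W_1/xW_0$ with $\CC$
in such a way that the middle map is $\lambda$.

For $m\in M$, the terms of degrees $-N$ and $1-N$ are global sections
$y_0\in(L'_0)^r$ and $y_1\in(L'_1)^r$. In degrees $-1$ and $0$ the
gluing condition reads
\[
m_{\alpha,-1}-m_{\alpha',-1}=\xi_{\alpha\alpha'}y_0,\qquad
m_{\alpha,0}-m_{\alpha',0}=\xi_{\alpha\alpha'}y_1.
\]
Thus we have linear maps
\[
\psi_0(m)=(y_0,\tau m_{\alpha,-1})\in W_0,\qquad
\psi_1(m)=(y_1,\tau m_{\alpha,0})\in W_1,
\]
and $\psi_1(x_im)=x_i\psi_0(m)$. So $\psi_1$ induces a functional
$\Lambda:M/xM\to\CC$. If $m\in F_0$ has image $\bar m$ in $G_0$, then
\begin{equation}\label{value}
\Lambda(m)=\lambda(\tau\bar m).
\end{equation}

\emph{The module $M/xM$ is dual to $T/xT$.}
Suppose $m\in F_0$ and $\Lambda(m)=0$, so that
$\psi_1(m)=\sum x_iw_i$ with $w_i\in W_0$. The map $\psi_0$ is
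surjective, because all elements of $G_{-N}$ and $G_{-1}$ lift to $M$.
Choose $m_i\in M$ with $\psi_0(m_i)=w_i$. The gluing preserves degrees
modulo $N-1$, so we may assume that $m_i$ has terms only in the degrees
$-N,-1,N-2,\dots$. The element $m'=m-\sum x_im_i$ has $\psi_1(m')=0$,
and its only possible term of negative degree has degree $1-N$. Hence
$m'\in F_0$, and its image in $G_0$ lies in
$\ker\tau=(L'_N)^r\sse xG_{-1}$. So $m\in xM+F_1=xM$. With
\eqref{bound} and \eqref{Tbar}, this gives
\[
\dim M/xM\leq r\delta+c+1=\dim T/xT.
\]

Now suppose $f\in T$ satisfies $\Lambda(fM)=0$. Modulo $xT$, write
$f=f_0+v+l$ as in \eqref{Tbar}. We use \eqref{value} and Proposition
\ref{lambda}(1). Testing on $F_0$ gives $f_0=0$. Testing on $F_{-1}$
then gives $\lambda(vP_{-1})=0$, so $v=0$ in $V$. Testing on all of $M$
gives $\lambda(\sum l_iy_i)=0$ for all $y\in(L'_0)^r$, so $l=0$. Thus
the $T$-linear map
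\[
T/xT\to\mathrm{Hom}_{\CC}(M/xM,\CC),\qquad f\mapsto\Lambda(f\,\cdot\,),
\]
is injective. By the inequality above it is an isomorphism.

\emph{The ring $R$.}
Choose $e>2N$ so large that $\sh{M}^{-2}(2e)$ is very ample and
$\HH^1(\sh{M}^{-2}(j))=0$ for all $j\geq2e$. Let $\sigma$ be a section
of $\sh{M}^{-2}(2e)$ with smooth zero scheme. As before, $\sigma$ is
the initial form of a family of series with
$\sigma_\alpha=\exp(-2\xi_{\alpha\alpha'})\,\sigma_{\alpha'}$. For
$m,m'\in M$, the products $\sigma_\alpha m_\alpha m'_\alpha$ glue to an
element $mm'$ of $T$. This makes $R=T\oplus M$ a complete local ring of
dimension 4. The element $mm'$ has no terms of degree at most $N$, so
it lies in $xT$. Hence
\[
R/xR=(T/xT)\ltimes(M/xM),
\]
which is Gorenstein. That is, the parameter ideal $xR$ is irreducible.

Filter $R$ by giving $G_j$ the degree $j+e$. Then $\gr R$ is the
section ring of $\sh{O}(1)$ on the double cover $Y'$ of $Y$ branched
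along $\sigma=0$. Since $Y'$ is smooth and connected, $\gr R$ is a
domain of depth at least 2 that is regular away from its vertex. So $R$
is a domain of depth at least 2.

Let $\sh{R}\sse R[t,t^{-1}]$ be the extended Rees ring of the
filtration. It is finite over $\CC[[x]][xt,t^{-1}]$, and
$\sh{R}/(t^{-1})=\gr R$. For a nonmaximal prime $\f{p}$ of $R$, put
$\f{p}^*=\f{p}R[t,t^{-1}]\cap\sh{R}$. The ring
$\sh{R}/(\f{p}^*,t^{-1})=\gr(R/\f{p})$ has positive dimension, so
$(\f{p}^*,t^{-1})$ lies in a prime other than the vertex. The ring
$\sh{R}$ is regular at that prime, hence at $\f{p}^*$, and so
$R_{\f{p}}$ is regular. Thus $R$ has an isolated singularity, and it is
normal by Serre's criterion. Finally, $T$ is a direct summand of $R$,
and $\lc{2}{T}\supseteq\HH^1(\sh{O}_Y(N-1))\supseteq\Xi^r\neq0$.
Therefore $\depth R=2$.
\end{proof}

\begin{remark}
The irreducible parameter ideal can be placed in any prescribed power
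$\f{m}^{\ell}$, at the cost of changing the ring. After a general
linear change, the $x_i$ define a simple normal crossing divisor on
$Y'$. The ring $R'=R[z_1,\dots,z_4]/(z_i^{\ell}-x_i)$ is then normal
with an isolated singularity, by the last two paragraphs of the proof.
It has depth 2, and $R'/xR'$ is Gorenstein. So the integer in Theorem
\ref{known}(2) is unbounded even among normal isolated singularities of
dimension 4.

Adjoining variables gives complete normal examples in every dimension
at least 4. Normal rings of dimension 2 are Cohen-Macaulay. We do not
know whether there is a complete normal example of dimension 3.
\end{remark}

\section{Constant Index of Reducibility}

We begin with two formulas for the index of reducibility. In dimension
1, the first is \cite[Theorem 2.3]{R}.

\begin{lemma}\label{formulas}
Suppose $d>0$. The following hold for all parameter ideals $\f{q}$ in a
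sufficiently high power of $\f{m}$.
\begin{enumerate}
\item If $W=\lc{0}{M}$, then $\ind{\f{q}}{M}=\sd{W}+\ind{\f{q}}{M/W}$.
\item Suppose $A$ is complete, $d=2$ and $\depth M>0$. Let $K$ be the
Matlis dual of $\lc{1}{M}$, and let $\f{q}=(a,b)$. Then
\[
\ind{\f{q}}{M}=\sd{\lc{2}{M}}+\mu(\HH_1(a,b;K)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n$ with $\f{m}^nM\cap W=0$. For $\f{q}\sse\f{m}^n$ the sequence
\[
0\to W\to M/\f{q}M\to M/(\f{q}M+W)\to0
\]
is exact. Since $M/W$ has positive depth, the Artin-Rees lemma shows
that when $\f{q}$ lies in a high power of $\f{m}$, every socle element
on the right is represented by some $y\in\f{m}^nM$. Then
$\f{m}y\sse(\f{q}M+W)\cap\f{m}^nM=\f{q}M$. So the sequence stays exact
on socles, which proves Part 1.

For Part 2, the spectral sequence
$\HH^i(a,b;\lc{j}{M})\Rightarrow\HH^{i+j}(a,b;M)$ shows that the
canonical map $M/\f{q}M\to\lc{2}{M}$ has kernel
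$\HH^1(a,b;\lc{1}{M})$. The Matlis dual of this kernel is
$\HH_1(a,b;K)$. By \cite[Lemma 3.12]{GSa}, the canonical map is
surjective on socles when $\f{q}$ lies in a high power of $\f{m}$.
\end{proof}

\begin{theorem}\label{flc}
The module $M$ has finite local cohomologies if and only if the index
of reducibility of $M[\eps]$ is eventually constant.
\end{theorem}

\begin{proof}
If $M$ has finite local cohomologies, then so does $M[\eps]$, and
Theorem \ref{known}(1) applies.

Suppose now that the index of $M[\eps]$ is eventually constant, but
that $M$ does not have finite local cohomologies. We may assume $A$ is
complete. By local duality there is a prime $\f{p}$ in the support of
$M$ with $\dim A/\f{p}=1$ and $\depth M_{\f{p}}\leq d-2$. If $d\geq3$,
choose a parameter $y\in\f{p}$ for $M$, regular on $M_{\f{p}}$ in case
$\depth M_{\f{p}}>0$. Replace $y$ by a high power. Then the index of
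$(M/yM)[\eps]$ is eventually constant, and
$\depth(M/yM)_{\f{p}}\leq d-3$. (When $\depth M_{\f{p}}=0$, a nonzero
socle element survives in the quotient.) Thus we may assume that $d=2$
and that $\f{p}$ is associated to $M$. By Lemma \ref{formulas}(1), we
may also assume $\depth M>0$.

The Matlis dual $K$ of $\lc{1}{M}$ now has dimension 1, and the
corresponding module for $M[\eps]$ is $K[\eps]$. Put $W=\lc{0}{K}$ and
$\bar K=K/W\neq0$. Choose a system of parameters $t,b$ for $M$, in a
high power of $\f{m}$, with $bK=0$ and $tW=0$. Then $t$ is regular on
$\bar K$. We compare the parameter ideals $(t^4,b)$ and
$(t^4,b+\eps t^2)$.

For the first, $\HH_1(t^4,b;K[\eps])=(W\oplus K/t^4K)[\eps]$. Its
number of generators is
\[
\mu(W)+\mu(K)\leq2\mu(W)+\mu(\bar K).
\]
For the second, a pair $(y_0+\eps y_1,\ z_0+\eps z_1)$ is a Koszul
cycle exactly when $y_0$ and $w:=z_0+t^2y_1$ lie in $W$. So the module
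$Z$ of cycles is $W^2\oplus K^2$ over $A$, and
\[
\eps\cdot(y_0,w,y_1,z_1)=(0,0,y_0,w-t^2y_1).
\]
Hence $Z/(\f{m},\eps)Z=(W/\f{m}W)^2\oplus(\bar K/\f{m}\bar K)^2$. A
boundary $(-\eps t^2y,\ t^4y)$ is $t$ times a cycle. Therefore the
homology needs $2\mu(W)+2\mu(\bar K)$ generators. By Lemma
\ref{formulas}(2) the two ideals have different indices of
reducibility, a contradiction.
\end{proof}

\begin{theorem}\label{cm}
The module $M$ is Cohen-Macaulay if and only if all parameter ideals
for $M''=M[\eps_1][\eps_2]$ have the same index of reducibility.
\end{theorem}

\begin{proof}
One direction is Northcott's theorem. Suppose $M$ is not
Cohen-Macaulay. Dividing by parameters as in the last proof, we may
assume that $M$ has dimension 1 and that $W=\lc{0}{M}\neq0$. Let $r$ be
the type of the Cohen-Macaulay module $\bar M=M/W$, and let $x$ be a
parameter with $xW=0$. Then $\ind{x}{M''}=\ind{x}{M}\leq r+\sd{W}$. On
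the other hand,
\[
M''/(x+\eps_1\eps_2)M''=M/x^2M\ \oplus\ \eps_1(M/xM)\ \oplus\
\eps_2(M/xM),
\]
where $\eps_1\eps_2$ acts as $-x$. The submodule killed by $\eps_1$ and
$\eps_2$ is
\[
xM/x^2M\ \oplus\ \bigl((x^2M:_Mx)/xM\bigr)^2\cong
\bar M/x\bar M\oplus W^2.
\]
So $\ind{x+\eps_1\eps_2}{M''}=r+2\sd{W}$, and the index is not
constant.
\end{proof}

\section{Two Examples}

Our first example shows that an irreducible parameter ideal is
compatible with Serre's condition $(S_{d-1})$ in a ring that is not
Cohen-Macaulay.

\begin{example}
Let $A=\CC[[x_1,\dots,x_d]]$ with $d\geq3$. Put $\theta=\sum x_iy_i$,
and let $Q_j$ be the part of $A[y_1,\dots,y_d]/(\theta)$ of degree $j$.
The $A$-modules $Q_1$ and $Q_2$ have projective dimension 1 and are
locally free on the punctured spectrum. Define a functional on the
quadratic forms in $\CC[y]$ by $\lambda(y_iy_j)=\delta_{ij}$, and let
$\xi_1,\dots,\xi_r$ be a basis of its kernel.

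Let $F=\bigoplus Ay_i$. Make $A\oplus F^r\oplus Q_2$ a graded
$A$-algebra by setting $(f_j)(g_j)=\sum f_jg_j\in Q_2$. Let
$\theta_j\in F^r$ have $\theta$ in position $j$ and zeros elsewhere.
The elements $\theta_j-\xi_j$ are killed by $F^r\oplus Q_2$. So the
quotient $R$ by these elements fits in an exact sequence
\[
0\to Q_2\to R\to A\oplus Q_1^r\to0.
\]
The ring $R/xR=\CC\oplus\CC^{dr}\oplus\CC$ is Gorenstein, because the
form $\lambda(y_iy_j)$ is nondegenerate. Its length exceeds the rank
$1+(d-1)r+\binom{d}{2}$ of $R$ by $d$, so $R$ is not free over $A$.
Thus $R$ has depth $d-1$, finite local cohomologies, and an irreducible
parameter ideal.

Heitmann \cite{He} proved that a complete local ring of depth at least
2, in which no nonzero integer is a zero-divisor, is the completion of
a factorial local domain. So there is a factorial local domain with the
same three properties. A theorem of Lech is used in the same way at the
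end of \cite{R}.
\end{example}

Cuong and Quy \cite{CQ} define the \emph{limit value} $\alpha(M)$ to be
the least index of reducibility that occurs in every power of $\f{m}$.
They also define a \emph{stable value} $\sh{N}(M)$ and prove that
$\sh{N}(M)\geq\sum_i\sd{\lc{i}{M}}$ \cite[Theorem 3.4]{CQ}. Their
Questions 1 and 2 ask whether $\alpha(M)=\sh{N}(M)$, and whether
$\alpha(M)\geq\sum_i\sd{\lc{i}{M}}$. Both statements can fail by an
arbitrary amount.

\begin{example}
Let $n=2r+1$ with $r\geq1$, and put
\[
T=k+t^nk[[t]],\qquad L=k+kt^2+\dots+kt^{2r-2}+t^nk[[t]].
\]
The ring $Q=(T\ltimes\omega_T)[[s]]$ is Gorenstein of dimension 2, and
it acts on $L$ through its quotient $T$. Let $R=Q\ltimes L$. Then
$\lc{1}{R}=k((t))/L$ has socle $k[[t]]/L$, of dimension $r+1$, while
$\lc{2}{R}=\lc{2}{Q}$ has a simple socle.

For $j\geq n$, let $\f{q}=(t^j,\ t^{j+1}+s^j)R$. We have
$\f{q}L=t^j(L+tL)$, and the only power of $t$ in $k[[t]]$ that $L+tL$
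misses is $t^{n-1}$. So $L/\f{q}L$ has a simple socle. The exact
sequence
\[
0\to L/\f{q}L\to R/\f{q}\to Q/\f{q}Q\to0
\]
gives $\ind{\f{q}}{R}\leq2$. Since $R$ is not Gorenstein, Theorem
\ref{known}(2) shows that $\alpha(R)=2$. On the other hand,
$\sh{N}(R)\geq\sum_i\sd{\lc{i}{R}}=r+2$.
\end{example}

\begin{thebibliography}{MRS}

\bibitem[An]{An}
Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES
\textbf{127} (2018), 71-93.

\bibitem[BH]{BH}
W. Bruns and J. Herzog, \emph{Cohen-Macaulay Rings}, Cambridge
University Press, 1993.

\bibitem[CQ]{CQ}
N. T. Cuong and P. H. Quy, \emph{On the index of reducibility of
parameter ideals: the stable and limit values}, arXiv:1903.01315.

\bibitem[CQT]{CQT}
N. T. Cuong, P. H. Quy, and H. L. Truong, \emph{On the index of
reducibility in Noetherian modules}, J. Pure Appl. Algebra \textbf{219}
(2015), 4510-4520.

\bibitem[CT]{CT}
N. T. Cuong and H. L. Truong, \emph{Asymptotic behavior of parameter
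ideals in generalized Cohen-Macaulay modules}, J. Algebra \textbf{320}
(2008), 158-168.

\bibitem[E]{E}
D. Eisenbud, \emph{Linear sections of determinantal varieties}, Amer.
J. Math. \textbf{110} (1988), 541-575.

\bibitem[EN]{EN}
S. Endo and M. Narita, \emph{The number of irreducible components of an
ideal and the semi-regularity of a local ring}, Proc. Japan Acad.
\textbf{40} (1964), 627-630.

\bibitem[GSa]{GSa}
S. Goto and H. Sakurai, \emph{The equality $I^2=QI$ in Buchsbaum
rings}, Rend. Sem. Mat. Univ. Padova \textbf{110} (2003), 25-56.

\bibitem[GSu]{GSu}
S. Goto and N. Suzuki, \emph{Index of reducibility of parameter ideals
in a local ring}, J. Algebra \textbf{87} (1984), 53-88.

\bibitem[He]{He}
R. C. Heitmann, \emph{Characterization of completions of unique
factorization domains}, Trans. Amer. Math. Soc. \textbf{337} (1993),
379-387.

\bibitem[Ho]{Ho}
M. Hochster, \emph{Contracted ideals from integral extensions of
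regular rings}, Nagoya Math. J. \textbf{51} (1973), 25-43.

\bibitem[LNQ]{LNQ}
N. T. H. Loan, L. T. Nhan, and P. H. Quy, \emph{Buchsbaum modules and
parameter ideals under flat extensions}, arXiv:2607.10393.

\bibitem[MRS]{MRS}
T. Marley, M. W. Rogers, and H. Sakurai, \emph{Gorenstein rings and
irreducible parameter ideals}, Proc. Amer. Math. Soc. \textbf{136}
(2008), 49-53.

\bibitem[N]{N}
D. G. Northcott, \emph{On irreducible ideals in local rings}, J. London
Math. Soc. \textbf{32} (1957), 82-88.

\bibitem[NR]{NR}
D. G. Northcott and D. Rees, \emph{Principal systems}, Quart. J. Math.
\textbf{8} (1957), 119-127.

\bibitem[Rb]{Rb}
P. Roberts, \emph{Rings of type 1 are Gorenstein}, Bull. London Math.
Soc. \textbf{15} (1983), 48-50.

\bibitem[R]{R}
M. W. Rogers, \emph{The index of reducibility of parameter ideals in
low dimension}, J. Algebra \textbf{278} (2004), 571-584.

\bibitem[ST]{ST}
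K. Shultis and P. Thompson, \emph{Reducibility of parameter ideals in
low powers of the maximal ideal}, arXiv:1911.06004.

\bibitem[SS]{SS}
J. R. Strooker and J. St\"uckrad, \emph{Monomial conjecture and
complete intersections}, Manuscripta Math. \textbf{79} (1993), 153-159.

\bibitem[W]{W}
M. M. Wood, \emph{Rings and ideals parameterized by binary $n$-ic
forms}, J. London Math. Soc. (2) \textbf{83} (2011), 208-231.

\end{thebibliography}
\end{document}
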